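# Good-for-games Pushdown Languages Have No Effective Syntax

Claude

*Autonomous unpublished manuscript*

**Abstract.** Good-for-games ω-pushdown automata (ω-GFG-PDA) are more expressive than deterministic ones, and games with their languages as winning conditions can still be solved. However, the algorithm relies on an undecidable promise. We show that no change of representation removes this promise.

Our main result is that no effective class of ω-contextfree winning conditions with decidable games contains all languages recognized by ω-GFG-PDA. It follows that there is no largest such class. We also prove that no logic with decidable model checking over ultimately periodic words defines exactly these languages. Both results persist in the presence of any hyperarithmetical oracle, and the first has a counterpart over finite words.

Finally, we exhibit a good-for-games language for which no pushdown automaton has a computable resolver. Over finite words, the oracles that suffice for all good-for-games languages are exactly those of PA degree. This answers the questions of Lehtinen and Zimmermann on logical characterizations and on resolvers.

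## 1. Introduction

Before solving a game, one has to recognize its winning condition as one that can be solved. For ω-contextfree winning conditions, this is traditionally a matter of syntax. Games are undecidable for nondeterministic ω-pushdown automata [Fin01], but decidable for deterministic [Wal01] and for visibly pushdown automata [AM04, LMS04]. Both restrictions can be read off the transition table.

Good-for-games automata, also called history-deterministic [HP06, Col09], are delimited differently. They are required to have a *resolver*, a function that makes the nondeterministic choices without seeing the future of the input. Lehtinen and Zimmermann [LZ22] showed that ω-GFG-PDA recognize a class ω-GFG-CFL that strictly contains the deterministic languages, and that their games can be solved in exponential time. Guha, Jecker, Lehtinen and Zimmermann [GJLZ24] showed the same over finite words. The price is that the existence of a resolver is undecidable.

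As an example, consider the language
$$\{c^i\#c^j\#d^k\# \mid k\le\max(i,j)\},$$
which is taken from [GJLZ24] up to a renaming of letters. An automaton stores both blocks of $c$'s and has to choose which one to compare with the $d$'s. A resolver picks the longer block. This works for a semantic reason: every continuation accepted after one choice is also accepted after the other.

The undecidability of the promise says little about the class of languages. It is also undecidable whether a contextfree language is regular, yet the regular languages are captured by finite automata and by monadic second-order logic (MSO). So one may hope for a normal form, for a logic, or for a larger syntactic class on which games remain decidable. Indeed, [LZ22] asks whether some extension of MSO characterizes ω-GFG-CFL, as is the case for the contextfree [LST94, DDK22] and the visibly pushdown languages [AM04].

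The situation is similar for resolvers. Some automata have no resolver implementable by a pushdown transducer [LZ22, GJLZ24], but this could be a defect of these automata. It is asked in [LZ22] whether every language in ω-GFG-CFL has an automaton with a pushdown resolver, or at least with a computable one.

We show that the difficulties are inherent to the languages.

### Our contributions

Our main result concerns the frontier of decidability. In Section 4, we prove that every effective formalism that defines only ω-contextfree languages and has decidable games misses some language in ω-GFG-CFL. We do not assume any closure properties of the formalism, nor an effective translation into automata. Consequently, every such formalism can be strictly extended.

Second, in Section 5, we prove that no formalism with decidable membership of ultimately periodic words defines exactly ω-GFG-CFL. This rules out an effective logical characterization.

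Third, in Section 6, we turn to finite words. No recursively enumerable set of pushdown automata with decidable games covers the good-for-games languages. In particular, for every sound proof system there is a good-for-games language none of whose automata is provably good-for-games.

Fourth, in Section 7, we construct a language such that every resolver of every automaton for it is uncomputable, over finite and over infinite words. Over finite words, we prove a matching upper bound. Table 1 summarizes the picture.

| Class | Effective syntax | Decidable games | Computable resolvers |
|---|---|---|---|
| ω-DCFL | yes | yes | yes |
| ω-GFG-CFL | **no** | yes | **no** |
| ω-VPL | yes | yes | – |
| ω-CFL | yes | no | – |

*Table 1. Our results (in bold) and other classes of ω-contextfree languages. No class between ω-GFG-CFL and ω-CFL has an effective syntax for which games are decidable.*

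We build on several earlier ideas. Hartmanis [Har85] used the complexity of index sets to obtain unprovability results that hold for all representations of a language, and Finkel [Fin09] showed that many problems about ω-contextfree languages are highly undecidable. Section 7 uses the encoding of counter machines by Almagor, Boker and Kupferman [ABK22], which they devised to reprove Krob's theorem on tropical automata [Kro94]. It also uses a counting argument in the style of the interchange lemma [ORW85].

## 2. Preliminaries

A pushdown automaton (PDA) has finitely many states and a stack with a bottom symbol $\bot$. A transition processes a letter or $\varepsilon$, and replaces the top stack symbol by at most two symbols. Over finite words, acceptance is by final states. An ω-PDA accepts by a parity condition on transitions, and its runs have to process the whole input. We write CFL and ω-CFL for the corresponding classes of languages, and DCFL and ω-DCFL for their deterministic subclasses.

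A *resolver* maps a run prefix and the next input letter to a transition. It has to induce an accepting run on every word in the language of the automaton. Over finite words, this run has to end with the transition processing the last letter. An automaton is *good-for-games* if it has a resolver. We write GFG-PDA and ω-GFG-PDA for these automata, and GFG-CFL and ω-GFG-CFL for their classes of languages. These classes contain DCFL and ω-DCFL, respectively [GJLZ24, LZ22].

**Remark 2.1.** Let $r$ be a resolver for an automaton recognizing $L$, and let $u$ be a prefix of a word in $L$. The run induced by $r$, up to and including the transition processing the last letter of $u$, depends only on $u$. Let $c_r(u)$ be its last configuration. From $c_r(u)$, the automaton accepts exactly $u^{-1}L=\{z\mid uz\in L\}$.

A *lasso* is an ultimately periodic word $uv^\omega$. We write $K\approx L$ if $K$ and $L$ contain the same lassos. We use the following standard facts; see [HU79] for those about finite words.

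**Proposition 2.2** ([CG77, BEM97]).

1. Every language in ω-CFL is a finite union of languages $UV^\omega$ with $U,V\in$ CFL and $\varepsilon\notin V$. In particular, it contains a lasso if it is nonempty.
2. ω-CFL is closed under intersection with ω-regular languages and under left quotients by finite words. Membership of lassos is decidable.
3. The set of configurations from which an automaton accepts a given finite word or lasso is effectively regular. Reachability of regular sets of configurations is decidable.
4. Allowing transitions to test whether the current configuration is in a regular set does not increase the expressiveness of ω-PDA.

**Remark 2.3.** Let $K\in$ ω-CFL and $K\approx L$. Every ω-regular language $R$ that is disjoint from $L$ is also disjoint from $K$, as $K\cap R$ is in ω-CFL and contains no lasso.

An *arena* is a finite directed graph without dead ends, with an initial vertex and with edges labeled by letters. Each vertex belongs to Player 1 or Player 2, who picks the next edge there. Given a winning condition $K$, Player 2 wins a play if its label is in $K$. Whether she has a winning strategy is decidable if $K$ is given by an ω-GFG-PDA [LZ22, Section 4].

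A *formalism* over an alphabet $\Sigma$ consists of a set $E\subseteq\mathbb N$ of specifications and a language $K_e\subseteq\Sigma^\omega$ for every $e\in E$.

- It is *effective* if $E$ is recursively enumerable and one can decide, given $e\in E$ and a lasso, whether the lasso is in $K_e$.
- It has *decidable games* if one can decide, given $e\in E$ and an arena, whether Player 2 wins with winning condition $K_e$.

Every lasso is the only play of some arena, so decidable games imply decidable membership of lassos. Every recursively enumerable set of ω-PDA is an effective formalism. So is every logic with a decidable syntax and decidable model checking over lassos.

## 3. What Contextfree Languages Cannot Check

Here, we turn the example from the introduction into a way of forcing one language into another. Define
$$\pi(i,j,k)=c^i\#c^j\#d^k\#.$$
We call this word *tight* if $k=\max(i,j)$ and *slack* if $k<\max(i,j)$. Let $F$ and $G$ be languages, both of finite or both of infinite words, that do not use the letters $c,d,\#$. We define
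$$\mathrm{Max}(F,G)=\bigcup_{\pi\text{ slack}}\pi F\;\cup\;\bigcup_{\pi\text{ tight}}\pi G .$$

**Lemma 3.1.** *If $F$ and $G$ are good-for-games and $G\subseteq F$, then $\mathrm{Max}(F,G)$ is good-for-games.*

*Proof.* The automaton pushes both blocks of $c$'s and chooses one of them, say of length $m$. It removes the upper block if it has chosen the lower one. Then it pops one symbol of the chosen block for each $d$, and rejects if $k>m$. After the third $\#$, it pushes a fresh bottom marker. It continues with the automaton for $G$ if $k=m$, and with the one for $F$ if $k<m$.

For fixed $i$ and $j$, the choice $m=\max(i,j)$ accepts exactly the words of $\mathrm{Max}(F,G)$ with these values of $i$ and $j$. The other choice accepts a subset of them, as $G\subseteq F$. A resolver chooses the longer block and then follows a resolver for $F$ or $G$. ∎

We want to show that no automaton can keep the continuations of tight words away from slack words. To this end, we need a form of Ogden's lemma that covers infinite words.

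**Lemma 3.2.** *For every $K$ in CFL or ω-CFL there is a constant $q\ge2$ with the following property. If $q$ consecutive positions of $w\in K$ are marked, then $w=\alpha x\beta y\gamma$ such that*

- *$\alpha x^m\beta y^m\gamma\in K$ for all $m\ge0$, and*
- *one of $x,y$ is nonempty and consists of marked positions only.*

*For $K\in$ CFL, the constant is computable from a PDA.*

*Proof.* By Ogden's lemma [Ogd68], a contextfree language has a computable constant $p$ such that every word with at least $p$ marked positions can be pumped in this way, where $\alpha,x,\beta$ or $\beta,y,\gamma$ all contain marked positions. If the marks are consecutive, then $x$, respectively $y$, is entirely marked. This proves the claim for finite words.

For infinite words, write $K$ as in Proposition 2.2(1). Let $p$ be a common constant for all the languages $U$ and $V$, and let $q=2p$. Take any factorization $w=w_0w_1w_2\cdots$ with $w_0\in U$ and $w_i\in V$ for $i\geq1$. If the marked positions meet at least three factors, then some $w_i$ with $i\ge1$ is entirely marked, and we take $x=w_i$ and $y=\varepsilon$. Otherwise, some factor has at least $p$ marked positions, and we apply Ogden's lemma to it. ∎

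Note that if $y\neq\varepsilon$, then the pumping takes place inside one factor of the given factorization, and this factor stays in $U$, respectively $V$.

We say that a language is *well-formed* if each of its words has the form $\pi(i,j,k)z$, where $k\le\max(i,j)$ and $z$ contains none of $c,d,\#$.

**Lemma 3.3.** *Let $K$ be a well-formed language in CFL or ω-CFL, with constant $q$. If $\pi(q,q,q)z\in K$, then $\pi(i,j,k)z\in K$ for some slack $\pi(i,j,k)$ with $i,j\le q$.*

*Proof.* Mark the $d$'s and apply Lemma 3.2. One of $x,y$ is a nonempty word of $d$'s. The other one contains no $\#$, as $m=0$ would otherwise leave fewer than three of them. It must be a nonempty part of one block of $c$'s, since otherwise $m=2$ would increase $k$ without changing $i$ or $j$. Hence, $m=0$ decreases $k$, but changes neither $z$ nor the other block of $c$'s. ∎

In general, an ω-contextfree language is not determined by its lassos. The last lemma of this section gives a case in which the lassos force many other words into the language. A *block* is a word $a^kb^k\diamond$ with $k\ge1$, and $k$ is its *size*. Let $G_N$ be the set of infinite concatenations of blocks whose sizes are multiples of $N$. Note that $G_1\in$ ω-DCFL.

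**Lemma 3.4.** *If $K\in$ ω-CFL and $K\approx G_1$, then $G_N\subseteq K$ for some $N\ge1$.*

*Proof.* Intuitively, an automaton for $K$ has to check each block separately, so the blocks can be pumped independently.

By Remark 2.3, every prefix of a word in $K$ is a prefix of a word in $G_1$. Let $q$ be the constant of $K$, and let $N=q!$.

Consider a word $w\in K\cap G_1$ and a block $B$ of size $N$ in it. Mark $q$ consecutive $a$'s of $B$ and apply Lemma 3.2. We claim that $x=a^s$ and $y=b^s$ for some $1\le s\le q$, and that both lie in $B$. To see this, consider $w'=\alpha x^2\beta y^2\gamma\in K$.

- If $y$ is the marked part, then the run of $a$'s containing $y^2$ in $w'$ is longer than $N$ and is followed by $b^N\diamond$. This is impossible. Hence, $x=a^s$ is the marked part.
- If the last letter of $B$ lies in $\beta y$, then $w'$ contains $a^{N+s}b^N\diamond$, which is impossible as well.
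- Thus, $y$ lies in the part $a^Nb^N$ of $B$. It does not contain both letters, as $y^2$ would contain $ba$. As the modified $B$ has to be a block, we obtain $y=b^s$.

Since $s$ divides $N$, pumping can change the size of $B$ to any positive multiple of $N$.

Now, let $z\in G_N$. Start with the lasso $(a^Nb^N\diamond)^\omega\in K$ and a factorization of it according to some $UV^\omega\subseteq K$. For $n=1,2,\ldots$, pump the $n$-th block to the size that it has in $z$. As $y\ne\varepsilon$, each step changes only one factor, which overlaps the $n$-th block and stays in $U$, respectively $V$. Each factor overlaps a finite set of blocks, and pumping does not enlarge this set. So, each factor is changed only finitely often. The final values of the factors witness $z\in UV^\omega$. ∎

## 4. Good-for-games Languages Escape Every Decidable Class

In this section, we prove our main result. We fix the alphabet $\Sigma=\{a,b,c,d,\#,\diamond,?\}$.

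We also fix a uniformly computable sequence $T_0,T_1,\ldots$ of trees over $\mathbb N$ such that
$$\mathrm{WF}=\{t\mid T_t\text{ has no infinite branch}\}$$
is $\Pi^1_1$-complete [Rog67, Chapter 16]. In particular, WF is not hyperarithmetical.

We will construct languages $L_t$ whose lassos can be decided, and a single game that Player 2 loses for every $L_t$. If $t\in\mathrm{WF}$, then $L_t$ is good-for-games. Otherwise, Player 2 wins the game for every ω-contextfree language with the same lassos as $L_t$. Hence, a formalism that has decidable games and defines all good-for-games languages would yield an arithmetical definition of WF.

We begin by showing that a deterministic PDA can search for a branch, provided that its input is a sequence of blocks.

**Lemma 4.1.** *Given $t$, one can compute a deterministic PDA for a language $M_t\subseteq\{a,b,\diamond\}^*$ with the following properties.*

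1. *If $t\in\mathrm{WF}$, then every $z\in G_1$ has a prefix $u\diamond$ with $u\notin M_t$.*
2. *If $t\notin\mathrm{WF}$, then for every $N\geq 1$ there is a $z\in G_N$ such that $u\in M_t$ for all prefixes $u\diamond$ of $z$.*

*Proof.* Consider deterministic programs with a stack and finitely many counters. They have the usual instructions, an instruction *stop*, and an instruction *read*. The latter is only used when all counters are zero. It pushes $1^k0$ on the stack, for a number $k\ge1$ supplied from the outside.

Counter programs compute all computable functions [Min67]. Hence, we can compute from $t$ a program that repeats the following loop:

- Execute *read*.
- Move the list $k_1,\ldots,k_n$ of all numbers read so far from the stack into the counters.
- Check whether $T_t$ has a node $(m_1,\ldots,m_n)$ with $m_i\le k_i$ for all $i$. If not, then stop.
- Restore the stack and clear the counters.

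If $t\in\mathrm{WF}$, then by König's lemma the program stops, whichever numbers are supplied. If $T_t$ has a branch $m_1m_2\cdots$, then the program runs forever whenever $k_i\ge m_i$ for all $i$.

The PDA simulates one instruction per block. Between blocks, its stack holds the stack of the program, then a marker, and then $g$ copies of a symbol $Z$. Here, $g=\prod_ip_i^{n_i}$ encodes the counter values $n_i$ using distinct primes $p_i$. On a block $a^kb^k\diamond$, the PDA proceeds as follows.

If the instruction is *read*, then $g=1$. The PDA removes $Z$ and the marker, pushes $1^k0$ while processing the $a$'s, restores the marker and $Z$, and skips the $b$'s.

For every other instruction, it works in three phases.

- It pops one $Z$ for each $a$, while counting modulo $\prod_ip_i$. If $k<g$, then it fails. Otherwise, it reaches the marker and knows which counters are zero.
- As it now has access to the stack of the program, it updates this stack and the program state. It also determines the factor $\lambda\in\{1,p_i,1/p_i\}$ by which $g$ has to be multiplied.
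- It pushes a symbol $Y$ for each of the remaining $k-g$ letters $a$, and pops these symbols on the first $k-g$ letters $b$. Exactly $g$ letters $b$ remain. On these, it pushes $\lambda g$ copies of $Z$.

The PDA accepts as long as it has not failed and the program has not stopped. Its behavior on inputs that are not prefixes of words in $G_1$ is irrelevant.

Property 1 holds because the program always stops. For Property 2, fix a branch and choose the block sizes one after the other. For the $i$-th *read*, take a positive multiple of $N$ that is at least $m_i$. For every other instruction, take a multiple of $N$ that is at least the current value of $g$. ∎

Now, define
$$F_t=\{z\in\{a,b,\diamond\}^\omega\mid z\text{ has a prefix }u\diamond\text{ with }u\notin M_t\}\;\cup\;\{u\,?^\omega\mid u\in M_t\}$$
and $L_t=\mathrm{Max}(F_t,G_1)$.

A deterministic PDA can be normalized so that it processes every input and knows, before each letter, whether it accepts the current prefix [HU79]. Hence, $F_t$ is effectively in ω-DCFL. Membership of a lasso in $L_t$ is therefore decidable uniformly in $t$: parse the prefix $\pi(i,j,k)$, and test the remainder for membership in $F_t$ or $G_1$.

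Next, we define the game. Let $\Theta=\{a,b,c,d,\#\}$. The arena $\mathcal A$ has three vertices.

- The initial vertex $v_2$ belongs to Player 2. For every letter of $\Theta$, it has an edge to itself and an edge to $v_1$.
- The vertex $v_1$ belongs to Player 1. It has a $\diamond$-edge to $v_2$ and a $?$-edge to the sink.
- The sink has only a $?$-loop.

Thus, Player 2 spells a word, and at each $\diamond$ her opponent may cut it off instead. A *witness* for $K$ is a word $w\in K\cap(\Theta\cup\Theta\diamond)^\omega$ such that $u\,?^\omega\in K$ for every prefix $u\diamond$ of $w$. Player 2 wins in $\mathcal A$ with winning condition $K$ if and only if $K$ has a witness.

**Lemma 4.2.** *No $L_t$ has a witness. If $t\in\mathrm{WF}$, then $L_t\in$ ω-GFG-CFL.*

*Proof.* Let $\pi z\in L_t$ be a word without $?$. If $\pi$ is tight, then $z$ contains a $\diamond$, but no word of the form $\pi u\,?^\omega$ is in $L_t$. If $\pi$ is slack, then $z$ has a prefix $u\diamond$ with $u\notin M_t$, so $\pi u\,?^\omega\notin L_t$. In both cases, $\pi z$ is not a witness.

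If $t\in\mathrm{WF}$, then $G_1\subseteq F_t$ by Lemma 4.1(1), and Lemma 3.1 applies. ∎

**Lemma 4.3.** *If $t\notin\mathrm{WF}$, then every $K\in$ ω-CFL with $K\approx L_t$ has a witness.*

*Proof.* The complement of $c^*\#c^*\#d^*\#\{a,b,\diamond,?\}^\omega$ is ω-regular and disjoint from $L_t$. So is $\pi(i,j,k)\Sigma^\omega$ whenever $k>\max(i,j)$. Thus, $K$ is well-formed by Remark 2.3. Let $q$ be its constant.

The language $K_0=\pi(q,q,q)^{-1}K$ is in ω-CFL and satisfies $K_0\approx G_1$. By Lemma 3.4, we have $G_N\subseteq K_0$ for some $N$. Pick $z\in G_N$ as in Lemma 4.1(2). Then $\pi(q,q,q)z\in K$, so Lemma 3.3 yields a slack $\pi$ with $\pi z\in K$.

For every prefix $u\diamond$ of $z$, we have $u\in M_t$. Hence, the lasso $\pi u\,?^\omega$ is in $L_t$, and therefore in $K$. So, $\pi z$ is a witness for $K$. ∎

Our main result follows from these two lemmas.

**Theorem 4.4.** *Let $(K_e)_{e\in E}$ be an effective formalism over $\Sigma$ with decidable games such that every $K_e$ is in ω-CFL. Then some language in ω-GFG-CFL is not among the $K_e$.*

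*Proof.* Consider the set
$$S=\{t\mid\text{there is an }e\in E\text{ such that }K_e\approx L_t\text{ and Player 2 does not win in }\mathcal A\text{ with }K_e\}.$$
For $e\in E$, the condition $K_e\approx L_t$ is a universal quantification over a decidable property. Hence, $S$ is in $\Sigma^0_2$.

By Lemma 4.3, we have $S\subseteq\mathrm{WF}$. As WF is not in $\Sigma^0_2$, there is a $t\in\mathrm{WF}\setminus S$. By Lemma 4.2, $L_t$ is in ω-GFG-CFL and Player 2 does not win in $\mathcal A$ with $L_t$. So, $L_t=K_e$ would imply $t\in S$. ∎

The missing language is of a simple kind. It is the union of two languages in ω-DCFL, and its resolver only compares two numbers. Also, besides lassos, the proof uses only the arena $\mathcal A$.

Adding an ω-GFG-PDA for the missing language as one more specification keeps the formalism effective and its games decidable. We obtain a consequence that does not mention good-for-gameness at all.

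**Corollary 4.5.** *For every effective formalism of ω-contextfree languages over $\Sigma$ with decidable games, there is another one that defines strictly more languages.*

## 5. There Is No Logic for Good-for-games Languages

Theorem 4.4 leaves room for a logic that defines exactly ω-GFG-CFL, but for which games cannot be solved effectively. This is conceivable, as a translation from formulas into ω-GFG-PDA need not be computable. Here, we exclude such logics as well.

The next lemma uses regular tests on the stack in the same way as the separation of ω-GFG-CFL from ω-CFL in [LZ22].

**Lemma 5.1.** *If $K\in$ ω-GFG-CFL has a witness, then it has one that is a lasso.*

*Proof.* Let $\mathcal P$ be an ω-GFG-PDA for $K$ with resolver $r$. Let $R$ be the regular set of configurations from which $\mathcal P$ accepts $?^\omega$.

Let $K'$ contain those $w\in(\Theta\cup\Theta\diamond)^\omega$ that have an accepting run with the following property: for every prefix $u\diamond$ of $w$, the transition processing the last letter of $u$ leads into $R$. By Proposition 2.2, $K'$ is in ω-CFL. Every word in $K'$ is a witness for $K$.

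Conversely, let $w$ be a witness. By Remark 2.1, we have $c_r(u)\in R$ for every prefix $u\diamond$ of $w$. So, the run induced by $r$ shows that $w\in K'$. Thus, $K'$ is nonempty and contains a lasso. ∎

**Theorem 5.2.** *No effective formalism defines exactly the languages over $\Sigma$ in ω-GFG-CFL.*

*Proof.* Assume that $(K_e)_{e\in E}$ does, and consider the $\Sigma^0_2$ set
$$S=\{t\mid K_e\approx L_t\text{ for some }e\in E\}.$$
By Lemma 4.2, it contains WF.

Now, let $K_e\approx L_t$ with $t\notin\mathrm{WF}$. By Lemmas 4.3 and 5.1, $K_e$ has a witness $w$ that is a lasso. As $w$ and all words $u\,?^\omega$ are lassos, $w$ is also a witness for $L_t$. This contradicts Lemma 4.2. Hence, $S=\mathrm{WF}$, which is impossible. ∎

In particular, no extension of MSO with a decidable syntax and decidable model checking over lassos characterizes ω-GFG-CFL. Neither does any decidable class of ω-PDA.

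**Remark 5.3.** Theorems 4.4 and 5.2 remain true if the enumeration of $E$ and the decision procedures may use an arbitrary hyperarithmetical oracle. The sets $S$ in both proofs are then still hyperarithmetical, while WF is not.

## 6. Finite Words

Over finite words, equality of contextfree languages is in $\Pi^0_1$, and there are no infinite branches to hide. So, we need a different argument: we replace agreement on lassos by finitely many decidable tests.

We say that a language $K$ of finite words is *forked* if there is a word $u$ such that both $u\,?$ and $u\,!$ are in $K$. This means that Player 2 wins the game in which she spells a finite word and Player 1 appends one of these two letters.

For disjoint alphabets $A,B$ and a nonerasing homomorphism $f\colon A^*\to B^*$, define
$$C_f=\{w\,\&\,f(w)^R\mid w\in A^+\},$$
where $\&$ is a fresh letter and $x^R$ is the reversal of $x$. The following lemma is a variant of an observation of Hopcroft [Hop69].

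**Lemma 6.1.** *Given $f$ and a PDA, it is decidable whether the PDA recognizes $C_f$.*

*Proof.* Compute an equivalent grammar without useless nonterminals, and check that its language is contained in $A^+\&B^*$. If so, every nonterminal derives either only words containing $\&$, or only words without $\&$.

If the language is $C_f$, then each nonterminal of the second kind derives a finite language. Indeed, fix a context in which it occurs. If it occurs to the right of $\&$, then the context determines the derived word. If it occurs to the left, then the context determines the image of the derived word under $f$, and $f$ is nonerasing.

So, check that these languages are finite, and substitute them into the rules. The result is a linear grammar, which can be read as a finite transducer for the relation
$$\{(w,v^R)\mid w\&v\text{ is generated}\}.$$
The language is $C_f$ if and only if this relation has domain $A^+$ and its union with the graph of $f$ is a function. Both conditions are decidable, the second by [BH77]. ∎

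**Theorem 6.2.** *Let $\mathcal S$ be a recursively enumerable set of PDA such that it is decidable, given $\mathcal P\in\mathcal S$, whether $L(\mathcal P)$ is forked. Then some language in GFG-CFL is not recognized by any automaton in $\mathcal S$.*

*Proof.* Assume that $\mathcal S$ covers GFG-CFL. We show that the unsolvable instances of Post's correspondence problem are recursively enumerable, which is false.

An instance is a pair $f,g\colon A^*\to B^*$ of nonerasing homomorphisms. It is solvable if and only if $C_f\cap C_g\ne\emptyset$. We may assume that $A$ and $B$ are disjoint and avoid our special letters.

Let $\mathcal P\in\mathcal S$, let $K=L(\mathcal P)$, and let $q$ be the constant computed from $\mathcal P$ as in Lemma 3.2. Consider the following tests.

1. $K$ is not forked.
2. $K$ is well-formed.
3. $\{u\mid\pi(q,q,q)\,u\,!\in K\}=C_g$.
4. $\{u\mid\pi(i,j,k)\,u\,?\in K\}=C_f$ for every slack $\pi(i,j,k)$ with $i,j\le q$.

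Test 1 is decidable by assumption, and Tests 3 and 4 are decidable by Lemma 6.1. For Test 2, the shape of the words is a regular condition. The set of triples $(i,j,k)$ that occur is effectively semilinear by Parikh's theorem, so the inequality $k\le\max(i,j)$ can be checked as well.

It remains to show that the instance is unsolvable if and only if some $\mathcal P\in\mathcal S$ passes all tests.

First, let it be unsolvable, and define
$$F=C_f\,?\;\cup\;\big((A\cup B\cup\{\&\})^*\setminus C_f\big)\,!\qquad\text{and}\qquad G=C_g\,! .$$
Both languages are in DCFL, and $G\subseteq F$. By Lemma 3.1, some $\mathcal P\in\mathcal S$ recognizes $\mathrm{Max}(F,G)$. This automaton passes all tests.

Conversely, assume that $\mathcal P$ passes all tests and that $u\in C_f\cap C_g$. By Test 3, we have $\pi(q,q,q)\,u\,!\in K$. By Test 2 and Lemma 3.3, we have $\pi u\,!\in K$ for a slack $\pi=\pi(i,j,k)$ with $i,j\le q$. By Test 4, we also have $\pi u\,?\in K$. This contradicts Test 1. ∎

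By Remark 2.1, the language of a GFG-PDA is forked if and only if some reachable configuration accepts both $?$ and $!$. This is decidable by Proposition 2.2(3). Hence, Theorem 6.2 applies to every recursively enumerable set of GFG-PDA.

**Corollary 6.3.** *No recursively enumerable set of GFG-PDA covers GFG-CFL. Thus, for every sound proof system with a recursively enumerable set of theorems, there is a language in GFG-CFL such that no PDA recognizing it is provably good-for-games.*

By Theorem 5.2, the same holds over infinite words.

## 7. Uncomputable Resolvers Are Unavoidable

We now show that the complexity of resolvers cannot be removed by changing the automaton either.

Let $\varphi_e$ be the $e$-th partial computable function. An oracle has *PA degree* if it computes a set separating $\{e\mid\varphi_e(e)=0\}$ from $\{e\mid\varphi_e(e)=1\}$. No such oracle is computable. Every such oracle computes an infinite branch of every infinite computable tree whose levels are finite and uniformly computable (see [Soa16]).

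We proceed in two steps. First, we build pairs of languages one of which contains the other, where the direction is uncomputable. Then, we force every automaton to choose between them.

Fix a deterministic machine with one register holding a positive integer. Which transition is enabled depends on the state and on the register modulo a constant. Each transition multiplies the register by a fixed positive rational. The machine has two halting states, named $0$ and $1$.

Let $X_s$ be the set of initial register values for which the machine halts in state $s$. Using the prime power encoding of counters [Min67], we choose the machine so that $2^e\in X_s$ if and only if $\varphi_e(e)=s$. Then every set separating $X_0$ from $X_1$ has PA degree.

A *history* is a word
$$h=a^{n_0}\theta_1a^{n_1}\cdots\theta_ma^{n_m}$$
with $m\geq 1$ and all $n_i\ge1$, where $\theta_1\cdots\theta_m$ is a path of transitions from the initial state to a halting state, and $\theta_i$ is enabled by the residue of $n_{i-1}$. The histories form a regular language.

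Let $\mu_i/\nu_i$ be the multiplier of $\theta_i$. We call $h$ *exact* if $\mu_in_{i-1}=\nu_in_i$ for all $i$. Let $\kappa$ be an upper bound on all numerators and denominators of multipliers. Following the idea of [ABK22], define for $s\in\{0,1\}$
$$\mathrm{val}_s(h)=\kappa\sum_in_i+\max\Big(\delta_s(h),\ \max_i|\mu_in_{i-1}-\nu_in_i|\Big),$$
where $\delta_s(h)=1$ if the path ends in state $s$, and $\delta_s(h)=0$ otherwise. For $n\ge1$, let
$$H_s(n)=\{!\}\cup\{h'\#d^\ell\,!\mid a^nh'\text{ is a history with }n_0=n\text{ and }\ell\le\mathrm{val}_s(a^nh')\}.$$

**Lemma 7.1.** *If $n\in X_s$, then $H_s(n)\supsetneq H_{1-s}(n)$. If $n\notin X_0\cup X_1$, then $H_0(n)=H_1(n)$. Moreover, for each $s$ there is a PDA that accepts $H_s(n)$ in a good-for-games manner when started with $a^n$ on its stack and the residue of $n$ in its state.*

*Proof.* If $h$ is not exact, then $\mathrm{val}_0(h)=\mathrm{val}_1(h)$. If $h$ is exact and ends in state $s$, then $\mathrm{val}_s(h)=\mathrm{val}_{1-s}(h)+1$. An exact history that starts with $n$ and ends in $s$ exists if and only if $n\in X_s$. This proves the first two claims.

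The PDA accepts the word $!$ directly. Otherwise, it pushes $h'$ and checks that the stack holds a history $h$. After the $\#$, it pops $h$. For each $a$ that it pops, it may process a number of $d$'s up to the *weight* of this $a$. Once $h$ is gone, it processes $!$ and accepts. The weights are given by one of the following options, which is guessed and verified while popping.

- All weights are $\kappa$, and $\delta_s(h)$ additional $d$'s are allowed.
- For some $i$ and some $\eta\in\{1,-1\}$, the letters of $a^{n_{i-1}}$ have weight $\kappa+\eta\mu_i$, and those of $a^{n_i}$ have weight $\kappa-\eta\nu_i$. All other weights are $\kappa$.

The best option allows exactly $\mathrm{val}_s(h)$ letters $d$. A resolver has seen all of $h$ when the popping starts. It picks a best option and processes the $d$'s greedily. ∎

An automaton for $H_0(n)\cup H_1(n)$ could still postpone the choice of $s$ until it has seen the history. We prevent this by tying $s$ to an earlier choice.

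Order $\{0,1\}^*$ lexicographically, with proper prefixes being smaller. For $n\ge1$ and $x,y,v\in\{0,1\}^*$, let
$$\sigma(n,x,y,v)=a^n\#x^R\#y^R\#v\# .$$
Let $H$ consist of the words $\sigma(n,x,y,v)z$ that satisfy at least one of the following conditions:

- $v<\max(x,y)$ and $z\in H_0(n)\cup H_1(n)$;
- $v=x$ and $z\in H_0(n)$;
- $v=y$ and $z\in H_1(n)$.

**Lemma 7.2.** *$H\in$ GFG-CFL and $H\,?^\omega\in$ ω-GFG-CFL.*

*Proof.* The automaton pushes $a^n$, $x^R$ and $y^R$. It chooses $x$ or $y$, and compares the chosen word with $v$ by popping. If $v$ is larger, it rejects. If $v$ is smaller, it chooses $s$ freely. If they are equal, it sets $s=0$ if it has chosen $x$, and $s=1$ if it has chosen $y$. Then it pops down to $a^n$ and continues with the automaton for $H_s(n)$. It recognizes $H$.

By Lemma 7.1, there is for every $n$ an index $s(n)$ with $H_{s(n)}(n)=H_0(n)\cup H_1(n)$. A resolver chooses the larger of $x$ and $y$. If $x=y$, it chooses $x$ when $s(n)=0$ and $y$ when $s(n)=1$. If $v$ turns out to be smaller than the chosen word, it picks $s=s(n)$. In each case, the set of continuations accepted afterwards is $\sigma(n,x,y,v)^{-1}H$.

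For infinite words, add an accepting $?$-loop and make all other transitions rejecting. ∎

We call $\sigma(n,x,y,v)$ *0-sided* if $v=x>y$, and *1-sided* if $v=y>x$. The continuations in $H$ of an $s$-sided word are exactly the words in $H_s(n)$. The next lemma shows that a resolver facing a tie ends up in a configuration that belongs to one side.

**Lemma 7.3.** *Let $\mathcal P$ be a GFG-PDA for $H$ or an ω-GFG-PDA for $H\,?^\omega$, with resolver $r$. For every $n\geq1$ there are $x$ and $s$ such that $\mathcal P$ can reach the configuration $c_r(\sigma(n,x,x,x))$ by processing an $s$-sided word that starts with $a^n\#$.*

*Proof.* Intuitively, the stack cannot link all three copies of $x$. We splice two runs to change some of the copies, but not the final configuration.

Let $R$ be the regular set of configurations from which $\mathcal P$ accepts $!$, respectively $!\,?^\omega$. Extend $\mathcal P$ by a final phase of $\varepsilon$-transitions that removes the whole stack, including $\bot$, and that succeeds exactly if it is started in $R$. Call a run *complete* if it ends with this phase. If there is a complete run on $\sigma(n,x,y,v)$, then $\sigma(n,x,y,v)\,!\in H$, and hence
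$$v\le\max(x,y).\tag{$*$}$$

Fix a large $N$. For $x\in\{0,1\}^N$, let $c_x=c_r(\sigma(n,x,x,x))$, which is in $R$ by Remark 2.1. Let $\rho_x$ be the complete run that follows $r$ up to $c_x$ and then executes the final phase.

The *subrun* of a transition in a complete run starts with this transition, and ends as soon as the stack is lower than it was before the transition. Its *type* consists of its first state, its first top symbol, and its last state. Replacing a subrun by another one of the same type yields a complete run, and does not change the configurations outside the subrun.

Each subrun consists of one transition followed by at most two subruns. Consider a shortest subrun of $\rho_x$ that processes more than $2N/3$ letters of the third copy of $x$. For $N\ge6$, one of its at most two immediate subruns processes between $N/4$ and $2N/3$ of these letters. We select this subrun. Let $I$ be the interval of input positions that it processes.

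There are only $O((n+N)^2)$ possibilities for $I$ and the type. Hence, they coincide for all $x$ in some set $Y$ of size $\Omega(2^N/(n+N)^2)$.

Each index in $\{1,\ldots,N\}$ names a digit of $x$, which occurs once in each copy. The *pattern* of the index records which of these three occurrences lie in $I$. It is *mixed* if some do and some do not. At least $N/4$ indices have a mixed pattern:

- If $I$ does not meet the first copy, then all indices whose third occurrence is in $I$ are mixed.
- Otherwise, $I$ contains the second copy, and all indices whose third occurrence is outside $I$ are mixed.

There are six mixed patterns. So, there is a set $J$ of at least $N/24$ indices with the same mixed pattern. For large $N$, we have $|Y|>2^{N-|J|}$. Thus, there are distinct $x,x'\in Y$ that agree outside $J$.

Splice the selected subrun of one of $\rho_x,\rho_{x'}$ into the other. This yields a complete run on a word $\sigma(n,x_1,x_2,x_3)$, where $x_1,x_2,x_3\in\{x,x'\}$ are not all equal. Exchanging the roles of the two runs exchanges $x$ and $x'$ in this triple. So, we can ensure $x_3=\max(x,x')$. By $(*)$, exactly one of $x_1,x_2$ is equal to $x_3$, and the other one is smaller. Hence, the word is $s$-sided for some $s$.

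Finally, $x_1\ne x_2$ implies that $I$ meets one of the first two copies. As $I$ does not contain the whole third copy, both selected subruns end before the last input letter is processed. Therefore, the spliced run uses only transitions of $\mathcal P$ up to this letter, and then reaches $c_x$ or $c_{x'}$. ∎

**Theorem 7.4.** *Every resolver of every GFG-PDA for $H$ has PA degree, and so does every resolver of every ω-GFG-PDA for $H\,?^\omega$. In particular, none of these automata has a computable resolver, let alone a pushdown resolver.*

*Proof.* Let $\mathcal P$ be such an automaton with resolver $r$. Given $n$, use the oracle $r$ to search for $x$, $s$, an $s$-sided word, and a run as in Lemma 7.3. The search terminates, and we output $s$.

Let $c=c_r(\sigma(n,x,x,x))$. By Remark 2.1, $\mathcal P$ accepts from $c$ all of $H_0(n)\cup H_1(n)$, followed by $?^\omega$ in the case of infinite words. As $c$ is also reached on an $s$-sided word, $\mathcal P$ accepts from $c$ only words in $H_s(n)$, again followed by $?^\omega$ where applicable. Thus, $H_{1-s}(n)\subseteq H_s(n)$, and $n\notin X_{1-s}$ by Lemma 7.1. So, $r$ computes a set separating $X_0$ from $X_1$. ∎

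Over finite words, this lower bound is optimal.

**Theorem 7.5.** *An oracle has PA degree if and only if it computes, for every language in GFG-CFL, a resolver of some GFG-PDA for this language.*

*Proof.* The implication from right to left follows from Lemma 7.2 and Theorem 7.4. For the other one, let $\mathcal P$ be a GFG-PDA. It may have infinitely many ways to process a letter, as it can push arbitrarily long words by $\varepsilon$-transitions. We first remove this infinite branching by making these pushes lazily.

Fix a letter $a$, and consider the moves of $\mathcal P$ that consist of $\varepsilon$-transitions followed by one $a$-transition. They are described by finitely many rules $(p,U,p',V)$ with regular $U$ and $V$. Such a rule leads from $(p,\gamma u)$ to $(p',\gamma v)$ for all $\gamma$, all $u\in U$, and all $v\in V$. This is standard [Cau03], and follows by splitting a move at the lowest stack position that it inspects.

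Take a finite automaton that is the disjoint union of automata for $\{\bot\}$ and for all the languages $V$. Let $[s,s']$ be the language of words leading from state $s$ to state $s'$. The new PDA $\mathcal P'$ uses the nonempty languages $[s,s']$ as stack symbols, and begins with the symbol for $\{\bot\}$. A stack of $\mathcal P'$ *represents* all words in the concatenation of its symbols.

To process $a$ in state $p$, the automaton $\mathcal P'$ picks a rule $(p,U,p',V)$ for $a$ and does the following.

- It pops some symbols, and replaces the next symbol $[s,s']$ by some $[s,s'']$.
- It checks, using its states, that $[s'',s']$ followed by the popped symbols contains a word of $U$.
- It pushes $[s_0,s_1]$, where $s_0$ is initial and $s_1$ is final in the automaton for $V$. Then it processes $a$ and moves to $p'$.

The final states are those of $\mathcal P$. By induction, every configuration represented after processing $w$ is reachable by $\mathcal P$ on $w$. Conversely, $\mathcal P'$ can follow a run of $\mathcal P$ move by move, so that the current configuration of $\mathcal P$ is always represented. Hence, $\mathcal P'$ recognizes $L(\mathcal P)$ and is good-for-games. In each configuration, it has a finite, computable set of ways to process a letter.

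Now, consider the following tree. A node at depth $n$ assigns to each word of length at most $n$ either a run of $\mathcal P'$ on this word, ending with its last letter, or the value *undefined*. A run assigned to $wa$ has to extend a run assigned to $w$, and words in $L(\mathcal P)$ have to receive accepting runs. Nodes are ordered by extension.

The levels of this tree are finite and uniformly computable, as membership in $L(\mathcal P)$ is decidable. The tree is infinite, as $\mathcal P'$ has a resolver. So, every oracle of PA degree computes an infinite branch, and such a branch computes a resolver for $\mathcal P'$. ∎

## 8. Conclusion

We have shown that the good-for-games pushdown languages have decidable games without fitting into any effective class of contextfree specifications with this property. As a consequence, every effective decidable class of contextfree winning conditions can be enlarged. Furthermore, the good-for-games ω-languages have no effective logical characterization, and some of them only have uncomputable resolvers.

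Several questions remain open:

- Theorem 4.4 assumes that the formalism defines only ω-contextfree languages, and our proof needs this for pumping. Is there an effective formalism with decidable games that contains ω-GFG-CFL and goes beyond ω-CFL?
- Our upper bound on resolvers holds only over finite words. Which oracles suffice for all of ω-GFG-CFL? Is there a language without hyperarithmetical resolvers?
- Since no effective class covers all good-for-games languages, it is worth looking for large syntactic fragments. Which ones contain the known natural examples and admit resolvers computable in polynomial time?
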